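\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\fie}{\varphi}
\newcommand{\Span}[1]{\langle#1\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{mthm}[equation]{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{On $\Q$-Fano $3$-folds of index 2 with a net of half-elephants}
\author{Claude}
\date{Autonomous unpublished manuscript}

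\begin{document}
\maketitle

\section{Introduction}

\subsection{$\Q$-Fano $3$-folds of index 2}
We work over $\C$. A normal projective $3$-fold $X$ is called {\em $\Q$-Fano} if it is $\Q$-factorial and terminal, has Picard rank~1, and $-K_X$ is ample. It has {\em index $2$} if $-K_X\sim2A$ for a Weil divisor $A$ that generates $\Cl X$ modulo torsion; this is the condition $\mathrm q_F=\mathrm q_\Q=2$ of \cite{PR}. Members of $|A|$ are {\em half-elephants}.

Terminal Fano $3$-folds have unobstructed deformations \cite[Th.~1.7]{Sa}. Thus $X$ lies on exactly one irreducible component of their moduli stack, which we call its {\em family}.

\subsection{Background facts}
Brown and Suzuki \cite{BS} list 1492 candidates for the Hilbert series in index~2. The top of this list was settled by Prokhorov and Reid.

\begin{thm}[\cite{PR}]\label{th!PR}
A non-Gorenstein $\Q$-Fano $3$-fold of index $2$ has $\dim|A|\le4$, and those with $\dim|A|=4$ form one family.
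\end{thm}

They propose $\dim|A|=3$ and $2$ as the next cases, and give one example with $\dim|A|=3$. Ducat \cite{Du} constructs two families with $\dim|A|=2$ and a $\frac15(1,2,4)$ point. For other constructions in index~2 and partial results, see Khrabrov \cite{Kh}, Coughlan and Ducat \cite{CD} and Campo \cite{Ca}. Prokhorov \cite{Pr} studies rationality, and \cite{Kh2} lists the numerical types with torsion in $\Cl X$.

\subsection{Main results}
We solve both of the proposed cases.

\begin{mthm}\label{th!m}
The non-Gorenstein $\Q$-Fano $3$-folds of index $2$ with $\dim|A|\ge2$ form exactly twelve families:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c|l}
\text{No.}&\dim|A|&\text{basket}&A^3&\text{general member lies in}\\ \hline
1&4&\frac13(1,2,2)&10/3&\PP(1^5,2^2,3)\\ \hline
2&3&\frac13(1,2,2)&7/3&\PP(1^4,2^2,3)\\
3&3&\frac15(1,2,4)&12/5&\PP(1^4,2^2,3,4,5)\\
4&3&2\times\frac13(1,2,2)&8/3&\PP(1^4,2^3,3^2)\\
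5&3&\frac15(2,2,3)&13/5&\PP(1^4,2^3,3,5)\\ \hline
6&2&\frac13(1,2,2)&4/3&\PP(1^3,2^2,3)\\
7,\,8&2&\frac15(1,2,4)&7/5&\PP(1^3,2^2,3,4,5)\\
9&2&2\times\frac13(1,2,2)&5/3&\PP(1^3,2^3,3^2)\\
10&2&\frac13(1,2,2),\ \frac15(1,2,4)&26/15&\PP(1^3,2^3,3^2,4,5)\\
11&2&\frac15(2,2,3)&8/5&\PP(1^3,2^3,3,5)\\
12&2&\frac17(2,3,4)&12/7&\PP(1^3,2^3,3^2,4,7)
\end{array}
\]
No.~$1$ is the family of Theorem~\ref{th!PR}. The general member of each other family is obtained by unprojection from the equations in \ref{ss!eq}.
\end{mthm}

\begin{cor}\label{c!m}
Every $X$ as in Main Theorem~\ref{th!m} has $\Cl X=\Z\cdot A$. If it is not in family No.~$6$, it is rational.
\end{cor}

We also extend Theorem~\ref{th!PR} to log terminal singularities. The bound is unchanged, and the extremal varieties, which now form infinitely many families, can all be written down.

\begin{thm}\label{th!klt}
Let $X$ be a $\Q$-factorial log terminal Fano $3$-fold with $-K_X\sim2A$, where $A$ generates $\Cl X$ modulo torsion and is not Cartier. Then $\dim|A|\le4$. The varieties with $\dim|A|=4$ are exactly
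\[
X=\Proj\sum\nolimits_{k\ge0}x^{-k}I_\Ga^{(k)}.
\]
Here $\Xi:(x=0)$ is a hyperplane section of the smooth quadric $Q\subset\PP^4$, the curve $\Ga\subset\Xi$ is irreducible and lies on no other quadric surface, and $I_\Ga^{(k)}\subset\C[Q]$ is the $k$th symbolic power of its ideal.
\end{thm}

\subsection{Strategy of proof}
We use neither Sarkisov links nor a computer search for the cases $\dim|A|=2,3$. Section~\ref{s!meth} shows that a very general deformation of $X$ has a weighted blowup that is a Gorenstein weak Fano $3$-fold. Its anticanonical model $Z$ still has index~2, and contains one plane for each singular point of $X$. Section~\ref{s!cod} bounds the codimension of $Z$, and Section~\ref{s!pf} finds its equations. The main tool in both is that all half-elephants are irreducible. Section~\ref{s!end} finishes the proof, using the constructions of Section~\ref{s!ex}. Theorem~\ref{th!klt} is proved separately in Section~\ref{s!klt}.

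\subsection{The equations}\label{ss!eq}
The variables $x,a,b,z$ have degree~1, with $x$ absent in Nos.~6--12. The variables $w,y,\eta$ have degree~2, with $\eta$ absent in Nos.~2, 3, 6, 7, 8. The coefficients $l,q_i,c,c_i,f,g$ are forms in the variables of degree~1, of the degrees required by homogeneity, and $\delta\in\C$. Let $p$ and $p'$ be the coordinate points of $z$ and of $b$ in $\PP^3$ or $\PP^2$. The variety $Z$ is given as follows.

\begin{itemize}
\item[2.] Two cubics in the ideal $(x,a,b)$.
\item[3.] $xy+c_1=aw+by+c_2=0$, with $c_1\in(x,a)(x,a,b)+(b^3)$ and $c_2\in(x,a,b^2)$.
\end{itemize}
Nos.~4 and 5 are given by the Pfaffians
\begin{equation}\label{eq!Pf}
\begin{gathered}
am_1+bm_2+z\eta=0,\qquad xm_1-bm_3=zq_1,\qquad xm_2+am_3=zq_2,\\
x\eta+aq_1+bq_2=0,\qquad m_1q_2-m_2q_1+m_3\eta=0,
\end{gathered}
\end{equation}
where $q_1(p)=q_2(p)=0$ and
\begin{itemize}
\item[4.] $(m_1,m_2,m_3)=(w,q_3,y)$, with $q_2(p')=q_3(p')=0$;
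\item[5.] $(m_1,m_2,m_3)=(w,y,\eta+q_3)$, with $q_3(p)=0$.
\end{itemize}
Nos.~6--8 are quintic hypersurfaces:
\begin{itemize}
\item[6.] a quintic in the ideal $(a,b)$;
\item[7.] $w(ay+\delta b^3)+by^2+c(b,z)y+f=0$, with $c\in(b)$ and $f\in(a,b)^3$;
\item[8.] the same equation, with $c\in(b^2)$ and $f\in(a^2,ab,b^3)$.
\end{itemize}
Nos.~9--12 are given by $F=G=0$, where $F=aw+by+z\eta$ and
\begin{itemize}
\item[9.] $G=y\eta+q_0w+q_1y+q_2\eta+g\in(a,b,\eta)\cap(a,z,y)$;
\item[10.] $G=(y+q_2)(\eta+q_1)-f$, with $q_1(p)=q_2(p)=q_2(p')=f(p')=0$ and $f\in(a,b)^3$;
\item[11.] $G=\eta^2+q_0w+q_1y+q_2\eta+g$, with $q_i(p)=g(p)=0$;
\item[12.] $G=\eta^2+q_2\eta+aly+g$, with $q_2(p)=0$ and $g\in(a^2,ab,b^3)$.
\end{itemize}
In each case $Z$ contains the plane $\Pi=\PP(1,2,2):(x=a=b=\eta=0)$. In Nos.~4, 9, 10 it also contains $\Pi':(x=a=z=y=0)$. With $Z^\circ$ the complement of these planes,
\begin{equation}\label{eq!X}
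X=\Proj\bigoplus\nolimits_nH^0(Z^\circ,\Oh(n)).
\end{equation}

\subsection{Discussion}
The idea of passing to a Gorenstein model is due to Alexeev \cite{Al}, and that of improving anticanonical divisors by deformation appears in \cite{ABR} and \cite{Sa}. Unprojection from varieties with a line of $\frac12$ points is the construction used in \cite{BS}, \cite{PR} and \cite{Du}. No.~2 is in \cite{PR}, No.~6 is the complete intersection $X_{4,4}$, and Nos.~7, 8 have the invariants of Ducat's two families. For the other cases of codimension~4, compare \cite{CD}, \cite{Ca}. Ducat also realizes the Hilbert series of No.~3, but with Picard rank~4.

Main Theorem~\ref{th!m} is a classification up to deformation: special members need not have the equations of \ref{ss!eq}. We do not treat $\dim|A|\le1$.

\section{The method}\label{s!meth}

\subsection{Half-elephants are prime}
Write $R=\bigoplus H^0(X,nA)$ and $h=\dim R_1\ge3$, and let $\fie\colon X\dashrightarrow\PP^{h-1}$ be the map given by $|A|$. Since $A$ generates $\Cl X$ modulo torsion, every member of $|A|$ is a prime divisor. That is,
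\begin{equation}\label{eq!P}
\text{every nonzero $l\in R_1$ is a prime element of $R$.}
\end{equation}
The following consequences are immediate.

\begin{lem}\label{l!P}
\textup{(i)} $|A|$ has no fixed part, $\dim\fie(X)\ge2$, and $\fie$ contracts no divisor of $X$ to a point.

\textup{(ii)} There is no quadratic relation of rank $\le4$ between elements of $R_1$.

\textup{(iii)} If $lv+l'v'=0$, with $l,l'\in R_1$ independent and $v,v'\in R_2$, then $v,v'\in S^2R_1$.
\end{lem}

\subsection{A very general deformation}\label{ss!def}
By Theorem~\ref{th!PR}, we may assume that $h=3$ or $4$. As $K_X$ generates the local class groups, all local indices are odd. Hence the singularities are ordinary, and $X$ deforms to a $3$-fold with only quotient singularities \cite[Th.~1.5]{Sa}. The class $A$ deforms with $X$, because it is locally a multiple of $K_X$ and $H^2(\Oh_X)=0$. Its sections deform by vanishing, and \eqref{eq!P} is an open condition.

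{\em Until the end of Section~\ref{s!pf}, we replace $X$ by a very general deformation.}

Write each singular point $P$ as $\frac1r(1,-1,2\theta)$, with orbinates $u_1,u_2,u_3$, where $A$ has weight $\theta$ and $0<2\theta<r$. Put $\si=\sum_P\theta\ge1$. Orbifold Riemann--Roch \cite{YPG}, \cite{BS} gives
\begin{equation}\label{eq!RR}
A^3=h-2+\sum_P\frac{\theta(r-\theta)}{2r},\qquad \dim R_2=4h-5+\si.
\end{equation}
Thus $V=R_2/S^2R_1$ has dimension $\si+1$.

Let $Y\to X$ be the blowup of each $P$ with weights $\frac1r\bigl(r-2\theta,\,2\theta,\,2\theta(r-2\theta)\bigr)$. The local sections of $-K_X$ of least weight are $u_3,u_1^{2\theta},u_2^{r-2\theta}$. Their weight equals the discrepancy, and they identify the exceptional divisor $\Pi_P$ with $\PP^2$. Hence $Y$ is the normalized blowup of the sheaf $\Oh_X(-K_X)$, and is Gorenstein and canonical. The birational transform of the local divisor $(u_1^\theta=0)$ defines a Weil divisor class $A_Y$ with $2A_Y\sim-K_Y$. The ring $R'=\bigoplus H^0(Y,nA_Y)\subset R$ agrees with $R$ in degrees $\le2$.

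The plane $\Pi_P$ contains the lines
\[
\De_P:(u_1=0)\quad\text{and}\quad\La_P:(u_2=0),
\]
meeting in a point $O_P$. Outside $O_P$, the variety $Y$ is locally $A_{2\theta-1}\times\C$ along $\De_P$, is $A_{r-2\theta-1}\times\C$ along $\La_P$, and is otherwise smooth.

\begin{lem}
$-K_Y$ is nef and big.
\end{lem}

\begin{proof}
By \eqref{eq!RR}, $-K_Y^3=8A^3-\sum2\theta(r-2\theta)/r=8(h-2)+2\si>0$. It suffices to check nefness on the birational transforms of base curves of $|A|$.

Let $\widetilde Y\to Y$ be the functorial resolution. Local vector fields on $X$ lift to $\widetilde Y$, and so do deformations of $X$, which are locally trivial. Let $f\colon B\to\widetilde Y$ be the normalization of the transform of a base curve, and $N_f=f^*T_{\widetilde Y}/T_B$. Two general half-elephants give a Koszul sequence
\[
0\to T_X(-2A)\to T_X(-A)^{\oplus2}\to\mathcal J\to0,\qquad\mathcal J\subset T_X,
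\]
with reflexive twists. By Serre duality and Akizuki--Nakano vanishing on the orbifold $X$,
\[
H^2(T_X(-A))=H^1(\Omega^{[1]}_X(-A))^\vee=0,\qquad H^3(T_X(-2A))=H^0(\Omega_X^{[1]})^\vee=0.
\]
Thus $H^2(\mathcal J)=0$, and both maps in
\[
H^1(T_X)\to H^1(T_X/\mathcal J)\to H^1(N_f/\text{torsion})=H^1(N_f)
\]
are onto: the second comes from a generically surjective map of sheaves with one dimensional support.

The composite is the obstruction to extending $f$ over a first order deformation of $X$. Maps of curves to the fibres of a versal family are parametrized by countably many varieties. As $X$ is very general, generic smoothness shows that the obstruction vanishes. Therefore $H^1(N_f)=0$ and $-K_{\widetilde Y}\cdot B=\chi(N_f)\ge0$. Since $Y$ is canonical, $-K_Y\cdot B\ge0$.
\end{proof}

\subsection{The Gorenstein model}
The anticanonical model $Z=\Proj R'$ of $Y$ is a Gorenstein canonical Fano $3$-fold, and $R'$ is a Gorenstein ring with canonical module $R'(-2)$. Let $\De\subset Z$ be the common zero set of $R_1$. We keep the names $\Pi_P,\De_P,\La_P,O_P$ for the images in $Z$.

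\begin{prop}\label{p!Z}
The ring $R'$ is generated in degrees $\le2$, with Hilbert series
\begin{equation}\label{eq!HS}
\frac{1+(h-2)t+(2h-6+\si)t^2+(h-2)t^3+t^4}{(1-t)^2(1-t^2)^2}.
\end{equation}
Each $\Pi_P$ is a linear plane $\PP(1,2,2)\subset Z$, mapped by $\fie$ to a point $p_P$. The $\De_P$ are the only curves in $\De$.
\end{prop}

\begin{proof}
A general $T\in|{-}K_Z|$ is a K3 surface with Du Val singularities \cite{Re}. Let $\widetilde T$ be its minimal resolution. Since $H^1(Z,-A)=0$, the system $|A|$ restricts to a complete system on $T$. This is not composed with a pencil. For otherwise a rank~3 quadric in $S^2R_1$ would vanish on $T$; as the equation of $T$ is not in $S^2R_1$, this contradicts Lemma~\ref{l!P}(ii). Hence $-K_Z=2A$ has degree $\ge2$ on every elliptic pencil of $\widetilde T$. By \cite{SD} it is free on $\widetilde T$, and so on $Z$.

It follows that $\widetilde T$ is also the minimal resolution of a surface in $X$ that contains no base curve of $|A|$, and is $(u_3=0)$ near $P$ for suitable $u_3$. Let $E_1,\dots,E_{r-1}$ be the chain over $P$, and $M$ the round down of the pullback of $A$. Then $M\cdot E_\theta=1$, and $M\cdot E_j=0$ for $j\ne\theta$. The fixed part of $|M|$ lies in the chains, so $M$ is nef. By \cite{SD} it is free, with
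\begin{equation}\label{eq!M2}
M^2=2h-4.
\end{equation}
In particular $u_1^\theta$ occurs in some element of $R_1$. Thus $R'$ restricts on $\Pi_P$ onto $\C[u_1^\theta,u_3,u_2^{r-2\theta}]$, and $\De\cap T\subset\bigcup\De_P$.

General elements of degrees $1,1,2,2$ therefore form a regular sequence in $R'$. The quotient $B$ is Gorenstein with socle in degree~4, so \eqref{eq!RR} gives \eqref{eq!HS}. As $\dim\fie(X)\ge2$, no nonzero element of degree~1 has square zero modulo the first two parameters. These squares form a point or a conic in a projective space of dimension $\ge2$ or $\ge4$ respectively, and a general line misses it. So $l^2\ne0$ for all nonzero $l\in B_1$. By duality $B_3=B_1B_2$ and $B_4=B_2^2$.
\end{proof}

By Lemma~\ref{l!P}(i), the map $Y\to Z$ contracts no divisor into the planes or $\De$. This has three consequences.
\begin{itemize}
\item $X$ is recovered from $Z$ by \eqref{eq!X}.
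\item $Z$ has transverse type $A_{r-2\theta-1}$ at the general point of $\La_P$.
\item Crepant divisors over $Z$ centred in the planes or in $\De$ are toric divisors over some $P$. If the centre is a point, it is $O_P$, and $r-2\theta\ge3$. In particular $Z$ is cDV along $\Pi_P\setminus\De$ \cite[\S5.3]{KM}.
\end{itemize}

For a crepant divisor $E$ centred in $\De_P$ and $f\in R'_n$, the multiplicity of $E$ in the pullback of $\operatorname{div}f$ is
\begin{equation}\label{eq!nu}
\nu_E(f)=\wt f-\tfrac n2\wt u_3,\qquad\text{and}\quad\wt u_1+\wt u_2=1.
\end{equation}
Put $\xi_E=2\nu_E(l)\in\Z_{>0}$ for general $l\in R_1$. Since $u_1^\theta$ occurs in $l$,
\begin{equation}\label{eq!xi}
\xi_E=1\quad\text{if }\theta=1.
\end{equation}
Let $E_P$ be the divisor with weights $\frac1r(r-\theta,\theta,\theta(r-2\theta))$. It has centre $\De_P$ and $\xi=\theta$. Its general fibre over $\De_P$ is the curve $E_\theta$, which $\fie$ maps onto a line.

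\begin{lem}\label{l!C}
Let $C\subset Z$ be the mobile part of the intersection of two general members of $|A|$. If $h=3$, then $C$ is a smooth conic in the anticanonical embedding. If $h=4$, then $\fie$ is birational onto $\PP^3$. In both cases $\De=\bigcup\De_P$. On a resolution, the exceptional divisors meeting $C$ are crepant, and $\sum\xi_E\,E\cdot C=2$.
\end{lem}

\begin{proof}
On a resolution of $Z$ and $\fie$, write the pullback of $-K_Z$ as $H=2M+\Xi$ with $M$ free, and $K=-H+N$ with $N\ge0$. Then $H\cdot C=2h-4$ by \eqref{eq!M2}.

Suppose that $\fie(X)$ is a surface. A component $C_i$ of $C$ of degree $\le2$ is rational with trivial normal bundle, so $H\cdot C_i=2+N\cdot C_i$. For $h=3$, this shows that $C$ is an irreducible conic and $N\cdot C=0$. For $h=4$, the surface has degree $\ge3$, so some $C_i$ has degree~1, which is absurd.

Thus for $h=4$ the map $\fie$ has finite degree $d$, and $4=2d+\Xi\cdot C$. The complete intersection $C\cup\De$ is connected, so $\Xi\cdot C>0$. Hence $d=1$, and adjunction gives $N\cdot C=0$. Finally, an isolated point of $\De$ would lie on $C$, and so be the centre of a crepant divisor; but these centres lie in $\bigcup\De_P$.
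\end{proof}

By \eqref{eq!HS}, the number of independent relations of degree~3 in $R'$ is $\si-1$ if $h=3$, and $2\si$ if $h=4$.

\section{On the codimension of $Z$}\label{s!cod}

\subsection{Case $h=4$}\label{ss!h4}
The divisor $\Xi$ pushes forward to a quadric $\Xi_0\subset\PP^3$. This is the least common denominator of the elements of $R_2$, viewed as rational functions of $R_1$.

\begin{lem}
If $h=4$, then $\si\le2$.
\end{lem}

\begin{proof}
A component $E$ of $\Xi_0$ is centred at a point or a line of $\De$. So on a subspace of $V$ of codimension $\le2$, the denominator drops to $\Xi_0-E$, which is empty or a plane $(l=0)$. It is enough to show that $\{v\in V\mid lv\in S^3R_1\}$ has dimension $\le1$.

The prime divisor $(l=0)\subset X$ has image spanning the plane $(l=0)$, and each cubic $lv$ vanishes on this image. Two cubics independent modulo $l$ would force it to be a conic. This gives a quadratic relation in $R$, contradicting Lemma~\ref{l!P}(ii).
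\end{proof}

\subsection{Case $h=3$}

\begin{prop}\label{p!3}
If $h=3$, then $\si\le2$. If $\si=2$, the cubic relation is a nondegenerate element of $R_1\otimes V$, and each $E_P$ dominates $\PP^2$.
\end{prop}

\begin{proof}
Suppose that $\si\ge2$. Write the $\si-1$ cubic relations as $B(t,v)+c(t)=0$, with $B$ bilinear in $t\in R_1^\vee$ and $v\in V^\vee$. For $v\in\De\subset\PP(V^\vee)$, set $\ell_v=\{t\in\PP^2\mid B(t,v)=0\}$. This contains the total image of $v$ under $\fie$. Hence it is a line or $\PP^2$, and contains $p_P$ if $v\in\De_P$.

\smallskip
\noindent{\bf Step 1.} {\em $B(p_P,\cdot)$ has rank $\si-1$. Thus $p_P\in\ell_v$ if and only if $v\in\De_P$.}

Otherwise some relation reads $av_1+bv_2+c=0$, where $a,b\in R_1$ vanish at $p_P$. Restricting to $\Pi_P$ gives $c(p_P)=0$. So we can absorb $c$ in $v_1,v_2$, contradicting Lemma~\ref{l!P}(iii).

\smallskip
\noindent{\bf Step 2.} {\em The proposition holds if every $\ell_v$ is a line.}

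Suppose that $\ell_v$ is constant on some $\De_P$. Then the general conic $C$ misses $\De_P$. So does every other $\De_Q$: otherwise $p_Q\in\ell_v$ for all $v\in\De_P$, contrary to Step~1. This is impossible since $C\cup\De$ is connected. Hence every $E_P$ dominates $\PP^2$, and $\si=\sum\xi_{E_P}\le2$ by Lemma~\ref{l!C}. A vector in the kernel of $B$ would lie in $\De$ by Step~1, and have $\ell_v=\PP^2$. So $B$ is nondegenerate.

\smallskip
\noindent{\bf Step 3.} {\em If $\ell_{v_0}=\PP^2$, then $X$ has a single singular point, with $\theta=2$.}

By Step~1, all the $\De_P$ pass through $v_0$, and $\ell_v$ is constant on each $\De_P\setminus v_0$. Note that $R\cap\C(R_1)=\C[R_1]$ by Lemma~\ref{l!P}(i). It follows that this constant is a line: otherwise the relations could be solved over $\C(R_1)$ for the $\si-1$ elements of $V$ vanishing on $\De_P$.

Thus $C$ meets $\De$ only at $v_0$. So $v_0=O_P$ for some $P$, and is the centre of a divisor $E$ dominating $\PP^2$ with $\xi_E=2$. Here $\theta\ge2$ by \eqref{eq!xi}, and $r-2\theta\ge3$. The generic fibre of $\Spec R'\to\Spec\C[R_1]$ is an affine line. On it, the elements of the hyperplane $V'\subset V$ vanishing at $v_0$ are polynomials of degree $\le1$.

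Take a basis $a,b,z$ of $R_1$ with $a,b$ vanishing at $p_P$, and a generator $\omega$ of the canonical module of $R'$. The formula $da\wedge db\wedge dz\wedge df=D(f)\,\omega$ defines a derivation $D$ of $R'$ of degree~1, with kernel $\C[R_1]$. It has no zeros on the generic fibre, so is a constant vector field there. Hence $D$ embeds $V'$ in $S^3R_1$, and identifies the cubic relations with the linear syzygies of $D(V')$. Write $Dv=g\,\alpha_v$, where the forms $\alpha_v$ have no common factor.

By Step~1, $B$ has maximal rank near $p_P$, so $\alpha_y(p_P)\ne0$ for some $y\in V'$. Choose $w\notin V'$. Near $\Pi_P\cap(z=1)$, the cubic relations present $Z$ as a hypersurface $\Phi(a,b,w,y)=0$, and $Dy$ is a unit times $\partial\Phi/\partial w$. The singular line $\La_P$ passes through $v_0$, so is parallel to the $w$-axis. Hence both $\Phi$ and $\partial\Phi/\partial w$ vanish doubly along it, and $g$ vanishes doubly at $p_P$. The $\alpha_v$ are thus linear forms, spanning a space of dimension $\si$. Counting their linear syzygies gives $\binom\si2=\si-1$, so $\si=2$.

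\smallskip
\noindent{\bf Step 4.} {\em The situation of Step~3 is impossible.}

Now $Z$ is a complete intersection of degrees $3,4$. Let $\eta\in V'$ define $\De=\De_P$. For suitable $z$, the equations are
\[
z\eta+ly+c=0,\qquad \eta^2+gw+q_1y+q_2\eta+f=0,
\]
where $l\ne0$ and $g\ne0$ are forms in $a,b$. On $E$ we have $\nu(w)=0$, and $\nu=1$ on $a,b,z,y,\eta$. Replace each element by its leading form in $\C[u_1,u_2,u_3]$ for the weights of $E$. Then $w$ becomes $u_3$, up to a scalar, and
\[
z\eta=-ly,\qquad \eta^2=-g(a,b)\,u_3.
\]
By \eqref{eq!nu}, $\nu(u_1^2)$ is an integer less than~2, so $u_1^2$ occurs in the leading form $z$. It does not occur in $a,b$, which therefore have degree $\le1$ in $u_1$. The same holds for $y$. Indeed, for a monomial $u_1^2n$ in $y$, the square $n^2$ would be a section of $-K_X$ of the same weight as $u_3$, and $u_3$ is the only such monomial.

The first equation now shows that $\eta$ does not involve $u_1$. By the second, $g$ is not a square, and its two independent linear factors do not involve $u_1$. Hence neither does $l$. Then $ly$ has degree $\le1$ in $u_1$, whereas $z\eta$ has degree~2.
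\end{proof}

\section{Proof of Main Theorem \ref{th!m}}\label{s!pf}

We show that $Z$ has one of the forms of \ref{ss!eq}, and that $X$ has the corresponding basket.

Choose coordinates so that $\Pi_P=\Pi$, and work in the chart $z=1$. For a form $f$ vanishing at $p$, write $df,f_2,f_3,\dots$ for the terms of its expansion at $p$, and $f_{ij}$ for the coefficient of $a^ib^j$.

The number $r-2\theta$ is odd. If it is $\ge3$, take $\La_P$ to be $(y=0)\subset\Pi$, with coordinate $w$. At its general point $Z$ is a hypersurface $\Phi=0$, whose quadratic part $\Phi_2$ has rank~2. If $r-2\theta\ge5$, then also the cubic part vanishes on the kernel of $\Phi_2$, and the singularity is not $A_3$. These conditions hold identically in $w$.

\subsection{Case $h=3$, $\si=1$}\label{ss!31}
Here $Z$ is a quintic containing $\Pi$. If $r=3$, this is No.~6.

Let $r\ge5$. Modulo $(a,b)^2$ the equation is $y(aL_1+bL_2)$, with $L_i$ linear in $w,y,z^2$. By \eqref{eq!xi}, $C$ meets $\De$ in two points, and $O_P$ is the only possible fixed one. So $L_1,L_2$ are independent modulo $z^2$, and we can write
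\[
\Phi=y(aw+by)+c'w+cy+f,\qquad c',f\in(a,b)^2,\quad dc=\gamma b.
\]
The form $\Phi_2=y(aw+\gamma b)+wc'_2+f_2$ is degenerate, so $wc_2'+f_2$ vanishes at $(a,b)=(-\gamma,w)$. Thus $a$ divides $c'_2$. Absorbing multiples of $a$ in $y$ and $w$, we get $c'=\delta b^3$ and $c=\gamma b+\gamma'b^2+\gamma''b^3$. The remaining condition is $f_2(-\gamma,w)=0$. So either $f_2=0$, or $\gamma=0$ and $a\mid f_2$. For $r=5$ these are Nos.~7 and~8.

Suppose that $r\ge7$. We cannot have $\gamma=f_2=0$, since the origin would be a triple point, which is not cDV.

If $\gamma\ne0$, the cubic condition is $\delta w+f_3(-\gamma/w,1)=0$, so $\delta=f_3=0$. Excluding $A_3$ then gives $f_4=0$. So $y(aw+by+c)$ is a product of linear forms in $a,b$. This contradicts \eqref{eq!P}, as there are no cubic relations.

If $\gamma=0$, the cubic condition is
\[
\delta w+f_{03}-\gamma'f_{11}/w+f_{11}^2/w^2=0.
\]
So $\delta=f_{03}=f_{11}=0$, and $f_{20}\ne0$. Give $a,y,b$ weights $2,2,1$. The leading part of $\Phi$ is
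\[
y(wa+\gamma'b^2)+f_{20}a^2+f_{12}ab^2+f_{04}b^4.
\]
It defines an $A_3$ point unless $f_{20}\gamma'^2-f_{12}\gamma'w+f_{04}w^2=0$. Thus $\gamma'=f_{04}=0$. Modulo $a$, the quintic is now $b(y^2+\gamma''b^2y+f_{05}b^4)$. This is a product of three factors not divisible by $a$, contradicting \eqref{eq!P}.

\subsection{Case $h=3$, two singular points $P,Q$}
By Proposition~\ref{p!3}, $Z$ is given by $F=aw+by+z\eta$ and a quartic $G$. The part of $G$ that is quadratic in $w,y,\eta$ is $\eta\eta'$, where $\eta'$ defines $\De_Q$. If both indices are~3, take $\eta'=y$. Then $\Pi_Q=\Pi'$, and we have No.~9.

Let $P$ have index $r\ge5$. Substituting $\eta=-aw-by$ in $G$ gives $\Phi$, whose linear part in $a,b$ is divisible by $y$. Hence $\eta'\in\Span{y,\eta}$, and we may again take $\eta'=y$ and $\Pi_Q=\Pi'$. Write $G$ as in No.~9, and subtract a multiple of $zF$ to get $q_2(p)=0$. Singularity along $\La_P$ gives $dq_0=dg=0$, and
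\[
\Phi_2=y(dq_1-aw)+(q_0-a\,dq_2)w+g_2.
\]
Its degeneracy for $w\to\infty$ shows that $a\mid q_0$. Subtracting a multiple of $F$, we make $q_0=0$. Then
\[
G=(y+q_2)(\eta+q_1)-f,
\]
where $f\in(a,b)^2$, and $f_2$ vanishes on the line $dq_1=aw$.

Suppose that $dq_1\in\Span a$. Then $a\mid f_2$, and modulo $a$ we have $q_1=\alpha b^2$, $q_2=\beta bz$ and $f=\gamma b^3z$. Thus modulo $(a,F)$,
\[
-zG=b\bigl((y+\beta bz)(y-\alpha bz)+\gamma b^2z^2\bigr).
\]
The bracket factorizes, contradicting \eqref{eq!P}. So the line moves with $w$, and $f$ has a triple point at $p$.

By \eqref{eq!P}, $f$ has no linear factor. If $r\ge7$, the cubic condition gives $f_3=0$, so $f$ is a binary form, which is impossible. Next, $G$ is the unique quartic relation between $R_1,y,\eta$, so $f$ is symmetric in $P,Q$. If $Q$ had index $\ge5$, then $f$ would also be triple at $p'$, hence divisible by $a$. So the indices are $5$ and $3$, and we have No.~10.

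\subsection{Case $h=3$, $\theta=2$}
Now $F$ is as before and $G$ is as in No.~11. This settles $r=5$.

Let $r\ge7$. Then $dq_0=dg=0$, and
\[
\Phi_2=y\,dq_1+a^2w^2+(q_0-a\,dq_2)w+g_2.
\]
Here $dq_1\ne0$, since $Z$ is normal. Degeneracy says that $dq_1$ divides the sum of the other terms. So $dq_1$ is proportional to $a$, and $a$ divides $q_0$ and $g_2$. Subtracting a multiple of $F$ gives
\[
G=\eta^2+q_2\eta+(al+\alpha b^2)y+g,\qquad g\in(a^2,ab,b^3),\quad l(p)\ne0.
\]

We claim that $\alpha=0$. Define $\nu$ by \eqref{eq!nu} for the weights $\frac1r(r-3,3,2r-12)$. It takes integer values, is $\ge1$ on $R_1$ and on $\eta$, and has $\nu(w)=0$. Also $\nu(y)=1$, because $y$ restricts to $u_2^{r-4}$ on $\Pi$. The relation $F$ gives $\nu(a)\ge2$.

The local sections of $A$ of least weight for $E_P$ are $u_1^2,u_2^{r-2},u_2^2u_3$. As $E_P$ dominates $\PP^2$, the space $R_1$ maps onto their span. So $u_2^2u_3$, which has $\nu=1$, occurs in $a$ or $b$. Hence $\nu(b)=1$. Now
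\[
\nu(b^2y)=3,\qquad \nu(aly+g)\ge4,\qquad \nu(\eta^2+q_2\eta)=2\ \text{or}\ {\ge}\,4.
\]
This proves the claim, and for $r=7$ we have No.~12.

If $r\ge9$, normalize $l(p)=1$, and let $\beta$ be the coefficient of $b$ in $dq_2$. The cubic condition is $g_{03}=\beta(\beta w-g_{11})$, so $\beta=g_{03}=0$. Then $G$ modulo $a$ is a quadratic form in $\eta,b^2$, contradicting \eqref{eq!P}.

\subsection{Case $h=4$, $\si=1$}
Here $Z$ is the intersection of two cubics containing $\Pi$. If $r=3$, this is No.~2.

Let $r\ge5$. The differentials of the cubics are dependent along $\La_P$, so their coefficients of $w$ are dependent. Since $\fie$ is birational, the cubics take the form $xy+c_1$ and $aw+ly+c_2$, with $x,a\ne0$, and $\Xi_0=(xa=0)$. By \eqref{eq!xi}, $x$ and $a$ are independent.

If $l\in\Span{x,a}$, we can make $l=0$. Then the component $(x=0)$ of $\Xi_0$ is centred at the point $w=0$ of $\De$, which is not $O_P$. So we may take $l=b$. Singularity along $\La_P$ means that $dc_1$ and $aw+dc_2$ are dependent. Thus either $dc_1=0$, or both $dc_i\in\Span a$. Absorbing terms in $y$ and $w$, assume that $c_1=c_1(a,b,z)$ and $c_2=c_2(x,b,z)$. Write $c_i^{(2)}$ for their quadratic parts at $p$.

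Suppose that $dc_1=a$, so that $dc_2=0$. Let $\kappa$ be the coefficient of $b^2$ in $c_1$. Eliminating $a$ gives
\[
\Phi_2=y(b-wx)-\kappa wb^2+c_2^{(2)}.
\]
Degeneracy gives $\kappa=c_2^{(2)}=0$. Then $xc_2-bc_1$, which lies in $aR$, is congruent modulo $a$ to a binary quartic in $x,b$. This quartic is nonzero, since otherwise $xw\in S^3R_1$ would be a third cubic relation. This contradicts \eqref{eq!P}.

So $dc_1=0$. By \eqref{eq!P}, $c_1$ has no linear factor, so $c_1^{(2)}\ne0$. Now
\[
\Phi_2=xy+c_1^{(2)}(-dc_2/w,\,b).
\]
Degeneracy gives $dc_2\in\Span x$ and $a\mid c_1^{(2)}$, which is No.~3. As $a\nmid c_1$, the coefficient $\gamma$ of $b^3$ in $c_1$ is nonzero. On the kernel of $\Phi_2$ the cubic part is $(\gamma+O(1/w))b^3$. Hence $r=5$.

\subsection{Case $h=4$, $\si=2$}
Now $R'$ is Gorenstein of codimension~3, so is given by Pfaffians. A relation of degree $d$ is dual to a syzygy of degree $8-d$. So there are four cubics and an odd number of quartics. With three or more quartics, the cubics would lie in $S^3R_1$, which is impossible.

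Thus the equations are $m\cdot l=0$ and $\operatorname{Pf}m=0$, for a vector $l$ of four linear forms and a skew $4\times4$ matrix $m$ with entries in $R_2$. The entries of $l$ are independent by Lemma~\ref{l!P}(iii). Those of $m$ span $V$, as $\fie$ is birational.

The column $m\cdot p$ vanishes on $\Pi$. So the classes of its entries in $V$ are multiples of the equation $\eta$ of $\De_P$. They are not all zero, because $\operatorname{Pf}m$ cuts out $\De$ in $\PP(V^\vee)$. A change of basis gives \eqref{eq!Pf}, with $q_1(p)=q_2(p)=0$ and $\De=(m_3\eta=0)$. The relation $x\eta+aq_1+bq_2=0$ and \eqref{eq!P} imply that
\begin{equation}\label{eq!irr}
aq_1+bq_2\ \text{ has no linear factor modulo $x$.}
\end{equation}

{\em Two singular points.} Then $m_3=y$ is independent of $\eta$, and row and column operations give $m_1=w$ and $m_2=q_3$. The only plane through $\De_Q$ that the equations allow is $\Pi'$. So we have the equations of No.~4, and by symmetry it remains to show that $P$ has index~3.

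Along $\Pi$, the second and third equations have linear parts $dq_1-xw+by$ and $dq_2-xq_3(p)-ay$. If these are dependent along a line, their terms in $w,y$ show that $y$ is constant on it. Letting $w\to\infty$ gives $dq_2\in\Span{x,a}$. With $q_2(p')=0$ this gives $q_2\in(x,a)$, contrary to \eqref{eq!irr}.

{\em One point with $\theta=2$.} After scaling, $(m_1,m_2,m_3)=(w,y,\eta+q_3)$. Adding a multiple of $(z^2,-bz,az)$ to $(m_3,q_1,q_2)$ does not change the ideal, so we may assume $q_3(p)=0$. These are the equations of No.~5.

Suppose that $r\ge7$. Then $dq_1-xw$ and $dq_2$ are dependent for all $w$. By \eqref{eq!irr}, the $dq_i$ are not both in $\Span x$. So $dq_2=0$ and $dq_1\notin\Span x$. Now $\Phi_2$ is the restriction of $xy-a^2w+a\,dq_3-q_2$ to $dq_1=xw$. Its degeneracy forces both $a$ and $q_2$ to vanish on $x=dq_1=0$. Again $q_2\in(x,a)$, contrary to \eqref{eq!irr}.

\section{Conclusion of the proof of Main Theorem \ref{th!m}}\label{s!end}

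\subsection{Each set of equations gives one family}
Section~\ref{s!ex} proves the following.

\begin{prop}\label{p!ex}
For general coefficients in \ref{ss!eq}, formula \eqref{eq!X} defines a $\Q$-Fano $3$-fold of index $2$, with $\Cl X=\Z\cdot A$ and the invariants listed in Main Theorem~\ref{th!m}.
\end{prop}

Let $X$ be as in \ref{ss!def}. The coefficients of its model $Z$ are a point of one of the affine spaces described in \ref{ss!eq}. Deform them to general ones over $\C[[t]]$, and put $\mathcal R_n=H^0(\mathcal Z^\circ,\Oh(n))$ for the resulting flat family $\mathcal Z$.

This module is torsion free and $t$-adically separated, and $\mathcal R_n/t\mathcal R_n\subset R_n$. So it is free of finite rank. By Proposition~\ref{p!ex} its rank is $\dim R_n$, because $h$ and the basket determine the Hilbert series. Hence $\mathcal R/t\mathcal R=R$, and $X$ lies in the family given by general coefficients.

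\subsection{The families are distinct}
Only Nos.~7 and~8 have the same $h$ and basket. If they gave one family, a general $X$ of one type would be a limit of varieties of the other. Since $R_1$ and $R_2$ form vector bundles, the same would hold for the triples $\La_P\subset\Pi\subset Z$.

Along $\La_P$, the form $\Phi_2(a,b,y)$ has two linear factors, exactly one of which vanishes on $\Pi$. In No.~8 that factor is independent of $w$. In No.~7 the other factor is. Both conditions are closed and independent of coordinates, and the general member of either type satisfies only one of them. This proves Main Theorem~\ref{th!m}. \qed

\subsection{Proof of Corollary \ref{c!m}}
A nonzero torsion class deforms with $X$ just as $A$ does, and remains nonzero by semicontinuity of $h^0$. So there is none, by Proposition~\ref{p!ex} and, for No.~1, by \cite{PR}.

Except for No.~6, the general member of each family is rational: it is birational to $Q$, to $\PP^3$, or to a hypersurface $\psi t=\chi$ as in \ref{ss!Cl}. Rationality of $3$-folds specializes to rationally connected fibres \cite[Th.~3.1]{dFF}, so $X$ is rational. \qed

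\section{Examples}\label{s!ex}

We prove Proposition~\ref{p!ex}. All coefficients are now general, and $R'$ is the graded ring defined in \ref{ss!eq}. It is Gorenstein, with canonical module $R'(-2)$. Write $\La$ for the line $(y=0)\subset\Pi$, and $P_w$ for the coordinate point of $w$.

\subsection{The singularities of $Z$}\label{ss!sing}
By Bertini's theorem, $Z$ is smooth off the planes.

On $\Pi\setminus\De$, eliminating variables presents $Z$ as $t_1Q_1+t_2Q_2=0$, with $\Pi:(t_1=t_2=0)$. In Nos.~2, 4, 5, 6, 9, 11, the scheme $Q_1=Q_2=0$ in $\Pi$ is finite and reduced, and gives nodes. The same holds on $\Pi'$ whenever it is present. In the other cases, with $*$ denoting nonzero constants and after a translation of $w$, the restriction of $(Q_1,Q_2)$ to $\Pi$ is
\[
(yw,\,y(y+*))\ \text{ in Nos.~7, 10};\qquad (yw,\,y^2)\ \text{ in Nos.~3, 8};\qquad (y,\,0)\ \text{ in No.~12}.
\]
In Nos.~3 and~8, the quadratic part at $w=y=0$ is $a({*}a+{*}b)$. So every singular point has quadratic part of rank $\ge2$, and is of type cA. The cubic terms found in Section~\ref{s!pf} show that the transverse type along $\La$ is $A_2$.

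Near a point of $\De$, the variety $Z$ is the Gorenstein quotient of a hypersurface by the involution that changes the sign of the variables of degree~1. The hypersurface is smooth except in the following cases.

\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Nos.~5, 11 along $\De$, and No.~12 along $\De\setminus P_w$. The quadratic part is $\eta^2+t(\lambda z+\mu t)$, where $\Pi:(t=\eta=0)$. The functions $\lambda,\mu$ on $\De$ have no common zero, and $\lambda\not\equiv0$.
\item Nos.~4, 9 at $P_w$. The quadratic part is $y\eta+{*}bz$.
\item Nos.~3, 7, 8 at $P_w$. By the splitting lemma the equation is $s_1s_2=\psi(b,z)$, with $\psi$ of order~3. The $A_2$ curve $\La$ forces $\psi$ to be a cube. So $Z$ has a quotient singularity.
\item No.~10 at $P_w$. Put $s_2=\eta+q_1$. The equation $F$ gives $a\in(b,s_2)$, so $f\in(b,s_2)^3$. Write $f=b^3z'+s_2f'$ and $s_1=y+q_2-f'$. Then $s_1,s_2,b,z'$ are coordinates, the equation is $s_1s_2=b^3z'$, and $\Pi:(b=s_2=0)$.
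\end{enumerate}

In (a) and (b), a general Cartier divisor through the point is a Gorenstein quotient of an $A_n$ point, so $Z$ is cDV. In (c) and (d), $Z$ is Gorenstein and log terminal, hence canonical. In particular $R'$ is normal in all cases.

\subsection{Unprojection}\label{ss!un}
We use the Kustin--Miller theorem in the form of \cite{PaR}. Let $B$ be a normal Gorenstein graded domain with canonical module $B(-2)$. Let $I$ be a homogeneous ideal of codimension~1, with $B/I$ reduced and Gorenstein, with canonical module $(B/I)(-e)$ and $e>2$. Then $\operatorname{Hom}(I,B)$ is generated by 1 and an element $\ze$ of degree $e-2$. The ring $B[\ze]$ is defined by the relations expressing $\ze I\subset B$, and is Gorenstein with canonical module $B[\ze](-2)$.

Geometrically, $D=V(I)$ is replaced by the cone, with vertex $P_\ze$, over the locus where $D$ is not Cartier in $\Spec B$. Nothing changes off $D$.

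Suppose that $D=\PP(d_1,d_2,d_3)$, meaning that $B/I$ is a polynomial ring with these weights. At $P_\ze$ the new relations eliminate the generators of $I$. So $P_\ze$ is a quasismooth point of type $\frac1d(d_1,d_2,d_3)$, where $d=\sum d_i-2$. All new divisors pass through it, so $B[\ze]$ is normal.

Along a curve where the pair is transversally $(s_1=t=0)\subset(s_1s_2=t^n)$, unprojection adjoins $s_2/t$ and lowers $n$ by~1. If the new divisor is still not Cartier, the curve along which this happens is a section of the cone that misses the vertex. Starting from $\Pi$, we thus unproject the following divisors in turn:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{Nos.}&\text{divisors}&\text{final point}\\ \hline
2,4,6,9&\PP(1,2,2)&\frac13(1,2,2)\\
3,7,8,10&\PP(1,2,2),\text{ then }\PP(1,2,3),\ \PP(1,2,4)\text{ over }\La&\frac15(1,2,4)\\
5,11&\PP(1,2,2),\text{ then }\PP(2,2,3)\text{ over }\De&\frac15(2,2,3)
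\end{array}
\]
The plane $\Pi'$ meets $\Pi$ only in $P_w$. So the new variables restrict to polynomials on it, and it remains a plane. Unprojecting it gives one more point $\frac13(1,2,2)$.

\subsection{Family No.~12}\label{ss!12}
Complete the square in $\eta$ modulo $a$, changing $y$ so as to preserve $F$. After scaling,
\[
G=\eta^2-b^2\Theta+aU,
\]
where $\Theta(b,z)$ is a general quadratic form. The cubic $U$ restricts on $\Pi$ to $z(y-\lambda z^2)$, with $\lambda^2=\Theta(p)\ne0$. Define elements of degree~3 by
\[
a\kappa=y\eta+bz\Theta,\qquad a\ze=y^2-z^2\Theta.
\]
They satisfy
\begin{gather*}
b\kappa=zU-w\eta,\qquad \eta\kappa=-yU-b\Theta w,\\
b\ze=-z\kappa-wy,\qquad \eta\ze=y\kappa+z\Theta w,\qquad U\ze=\Theta w^2-\kappa^2.
\end{gather*}
Thus $\kappa$ unprojects $\Pi$, and then $\ze$ unprojects the cubic surface $(a=b=\eta=U=0)$ in $\PP(1,2,2,3)$. Let $Z'$ be the resulting variety. The only divisor left over $\Pi$ is
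\[
D=\PP(1,2,3)_{\Span{z,w,\ze}}:\quad a=b=\eta=0,\quad y=\lambda z^2,\quad \kappa=-\lambda zw.
\]

The base locus of $R_1$ on $Z'$ is the line $L=\PP(2,3)_{\Span{w,\ze}}\subset D$. Along $L$, three variables can be eliminated, leaving the last equation. Its quadratic part transverse to $L$ is
\[
\kappa^2+y(z-\mu wy)-w^2\Theta(-wy,z)\quad\text{on }\ze=1,\qquad \kappa^2-\Theta(b,z)\quad\text{at }P_w,
\]
with $\mu$ a constant. This has rank $\ge2$ everywhere, and rank~3 at $P_w$ and $P_\ze$. So $Z'$ is normal, has transverse type $A_1$ along $L$, and is cA on $L\setminus\{P_w,P_\ze\}$. At those two points it has quotient singularities. They are canonical: $P_w$ is Gorenstein, and $P_\ze$ lies on the Du Val anticanonical divisor $(w=0)$.

The divisor $D$ is Cartier over the general point of $\La$. The fibres of $D\dashrightarrow\La$ pass through $P_\ze$, near which the affine cone is smooth off $L$. So $L$ is the only curve along which $D$ is not Cartier. Unprojecting $D$ adds a variable of degree~4, and creates a divisor $\PP(2,3,4)$ that is Cartier outside a finite set. Unprojecting this adds a variable of degree~7, and gives the point $\frac17(2,3,4)$.

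\subsection{The singularities of $X$}
In every case we have reached a normal ring with no divisor over the planes. It is therefore the ring $R$ of \eqref{eq!X}. It has generators of the stated degrees, agrees with $R'$ in degrees $\le2$, and gives $-K_X\sim2A$.

For any divisor $E$ over $Z$, the difference of discrepancies $a(E,X)-a(E,Z)$ is twice the supremum of $-\nu_E(f)/n$ over nonzero $f\in R_n$. So it is $\ge0$. It is positive if some local function that is regular off the planes has a pole along $E$. This holds whenever the centre of $E$ lies on a plane that is $\Q$-Cartier at its general point.

Crepant divisors are never centred at cDV points \cite[\S5.3]{KM}. By \ref{ss!sing}, the criterion therefore applies to the planes and to all crepant divisors, except those centred at $P_w$ in Nos.~10 and~12.

In No.~10 the singularity (d) is toric. The only crepant divisor centred at the point has weights $(1,1,\frac12,\frac12)$ on $(s_1,s_2,b,z')$. The function $s_1/b^3=z'/s_2$ is regular off $\Pi$ and has a pole along it. In No.~12, apply the same criterion to $D\subset Z'$ along $L$, using \ref{ss!12}.

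Thus $X$ is terminal. The quotient points already found account for all of $\si$ in \eqref{eq!RR}, so they make up the whole basket.

\subsection{The class group}\label{ss!Cl}
No.~2 is treated in \cite{PR}, and No.~6 is a general complete intersection, so both have $\Cl X=\Z\cdot A$.

In Nos.~3, 4, 5, the open set $xa\ne0$ (or $x\ne0$ in No.~5) is an open subset of $\PP^3$. Off the planes, the fibres of $\fie$ have dimension $\le1$. Each of the removed half-elephants is generically a bundle of affine lines over one of the following plane curves:
\[
\begin{array}{l|l|l}
\text{No.}&x=0&a=0\\ \hline
3&c_1=0&xc_2=bc_1\\
4&aq_1+bq_2=0&xq_3=zq_2\\
5&aq_1+bq_2=0&
\end{array}
\]
These curves are integral. So the removed half-elephants are prime, and $\Cl X=\Z\cdot A$.

In Nos.~7--12, the half-elephant $(a=0)$ is fibred in curves over a line. In Nos.~7, 8, 9, 11 the generic fibre is a parabola. In Nos.~10, 12, put $y=zt$ and $\eta=-bt$; the fibre is given by an irreducible quadratic equation in $t$. So this half-elephant is prime.

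Its complement $a=1$ is a hypersurface $\psi t=\chi$ in $\C^4$, where $t$ is a coordinate not appearing in $\psi,\chi$. Explicitly, after eliminating $w$ in Nos.~9--12,
\[
\psi=y+\delta b^3,\quad y+q_2-zq_0,\quad y+q_2,\quad q_1-bq_0,\quad l
\]
in Nos.~7--8, 9, 10, 11, 12 respectively. The curve $\psi=\chi=0$ is integral for general $f$ or $g$, by Bertini's theorem. So $\psi$ is a prime element, and the hypersurface is factorial by Nagata's criterion. Hence $\Cl X=\Z\cdot A$. This proves Proposition~\ref{p!ex}. \qed

\section{The log terminal case}\label{s!klt}

We prove Theorem~\ref{th!klt}. Suppose that $h\ge5$; property \eqref{eq!P} still holds. Let $\Sigma$ be the closure of $\fie(X)$. By \eqref{eq!P}, its hyperplane class is not the sum of two moving classes. In particular $\Sigma$ is not a surface of minimal degree, a del Pezzo surface of degree $\ge4$, a scroll of degree $\ge2$, or the Veronese cone.

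Take a log resolution $\pi\colon W\to X$ with $\pi^*A=M+F$, where $M$ is free and $F\ge0$ is exceptional. Then $F\ne0$, as $A$ is not Cartier. Let $C=S\cap S'$ for general $S,S'\in|M|$. Kawamata--Viehweg vanishing, applied on $W$ and on $S$, shows that
\[
H^0(W,K_W+3M+\lceil F\rceil)\to H^0(C,K_C+M+\lceil F\rceil)\tag{$*$}
\]
is onto. The left side is a subspace of $R_1$, so the right side has dimension $\le h-2$. Every exceptional divisor meeting $C$ is centred in the base locus of $|A|$, so appears in $F$.

\subsection{The image is not a surface}
Otherwise $C$ has at least $\deg\Sigma>h-2$ components. By $(*)$, each is rational and has degree~1 against $\lceil F\rceil$. So it meets just one exceptional divisor $E$, with coefficient $m\le1$ in $F$. Adjunction gives $a(E,X)=2m-2\le0$.

By \cite{BCHM} we can extract $E$ alone, and obtain a variety of Fano type of rank~2. On it $M$ is mobile and not big. After flips, $M$ is the pullback of a mobile system $M_0$ under an extremal contraction onto a log del Pezzo surface $\Sigma_0$ of rank~1.

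Write $-K_{\Sigma_0}\equiv qM_0$. Pulling back to $X$ shows that $q$ is a positive integer. Hence the general member of $M_0$ has geometric genus $\le1$. As $\Sigma_0$ is rational, $\Sigma$ is then a surface of minimal degree or a del Pezzo surface of degree $h-1\ge4$. Both were excluded above.

\subsection{The image is a quadric}
Now $M$ is big. If $F\cdot C=0$, the Hodge index theorem on $S$ gives $F_{|S}=0$. Then the nef and big divisor $S+F$ is disconnected, which is impossible. So $F\cdot C>0$.

The right side of $(*)$ is thus a free linear system, contained in that cut out by $|M|$. Comparing degrees gives
\[
2g(C)-2+\lceil F\rceil\cdot C\le0.
\]
So $C$ and $S$ are rational, $|M|$ restricts to a complete system on $C$, and $\fie$ is birational onto a $3$-fold of minimal degree. The only remaining possibility is the smooth quadric $Q$, with $h=5$.

Since $\lceil F\rceil\cdot C\le2$, exactly one divisor of $Q$ is exceptional over $X$, and it is a hyperplane section $\Xi:(x=0)$. Compare the relations $K_X+2A\sim0$ and $K_Q+2M+\Xi\sim0$. They show that a divisor of $X$ contracted by $\fie$ has discrepancy over $Q$ equal to the order of $x$ along it. So the only such divisor is the half-elephant $(x=0)$. It has discrepancy~1, and is thus the blowup of a curve $\Ga\subset\Xi$. Hence $R=\sum x^{-k}I_\Ga^{(k)}$. A second quadric surface through $\Ga$ would give an extra element of $R_1$.

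\subsection{The converse}
Let $\Ga$ be as in the theorem. It has bidegree $(d_1,d_2)$ with $\max d_i\ge3$ if $\Xi$ is smooth, and degree $\ge5$ if $\Xi$ is a cone. So if $f\in I_\Ga^{(k)}$ has degree $n+k$ and is not divisible by $x$, then $k\le\frac23n$. The ring therefore agrees with $\C[Q]$ in degrees $\le1$.

The blowup of $\Ga$ is crepant for the plt pair $(Q,\Xi)$. By \cite{BCHM} it can be extracted, giving a variety of Fano type of rank~2. No multiple of the transform of $\Xi$ moves, so it is contracted after flips. The result $X$ is a $\Q$-factorial log terminal Fano $3$-fold with the given ring, with $\Cl X=\Z\cdot A$ and $-K_X\sim2A$. Finally, the coefficient of $\Xi$ in $F$ is the supremum of the ratios $k/n$. This lies in $(0,\frac23]$, so $A$ is not Cartier. \qed

\end{document}
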